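\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\vv{{\underline{v}}}
\def\tt{{\underline{t}}}
\def\mm{{\underline{m}}}
\def\1{\underline{1}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\OO{{\cal O}}
\def\LL{{\cal L}}
\def\PP{{\cal P}}
\def\hG{{\widehat G}}
\def\hg{{\widehat g}}
\def\bG{{\overline\Gamma}}
\def\Sym{\operatorname{Sym}}
\def\Ch{\operatorname{Ch}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{remarks}
{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{On Poincar\'e series of filtrations with coefficients in the ring of
representations\footnote{Math. Subject Class. 14B05, 32S25, 16W70, 16W22.}}
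\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an action of a finite group $G$ on a normal surface singularity, orbits of
divisorial and curve valuations define a multi-index filtration by invariant
ideals. Its Poincar\'e series has coefficients in the ring of representations of
$G$. For the plane, Campillo, Delgado and Gusein-Zade computed the part of this
series which corresponds to 1-dimensional representations. We give a product
formula for the whole series, valid for every finite group acting on any rational
surface singularity. For a singularity with a rational homology sphere link, we
show that the divisorial formula holds if and only if the resolution satisfies an
equivariant end curve condition. We also compute the series for all finite group
actions on splice quotients, where the product formula can fail.
\end{abstract}

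\section*{Introduction}

The Poincar\'e series of a collection of curve or divisorial valuations on
$\OO_{\C^2,0}$ is a product of binomials which can be read from a resolution
\cite{CDG1}, \cite{DG}; for rational surface singularities see \cite{CDG2}.
In \cite{CDG3} Campillo, Delgado and Gusein-Zade considered a finite group $G$
acting on the plane and found such products for the spaces of functions which
transform by a 1-dimensional representation of $G$. Similar formulae were later
proved for the deck group of the universal abelian cover of a rational singularity
\cite{CDG4} and, by N\'emethi, of a splice quotient \cite{N}. These results involve
only 1-dimensional representations. For a perfect group, for instance, the series
of \cite{CDG3} sees nothing but the invariant functions. The series of \cite{CDG5}
and \cite{CDG6}, computed for arbitrary finite groups acting on the plane, are of
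another kind: their coefficients count orbits in the projectivized ring of
functions, equipped with characters of the stabilizers. Here we compute the series
for all irreducible representations, and we determine exactly when the resulting
formula holds on a singular surface.

Let a finite group $G$ act on a normal surface germ $(V,0)$, possibly smooth, and
let $R(G)$ be its ring of complex representations. Let $v_1,\dots,v_s$ be
divisorial or curve valuations on $\OO_{V,0}$ from different $G$-orbits. For
$\vv\in\Z^s$ put
$$
J(\vv)=\{f\in\OO_{V,0}:\ (v_1(g^*f),\dots,v_s(g^*f))\ge\vv\ \mbox{ for all }g\in G\}.
$$
This is a $G$-invariant ideal of finite codimension. For $I\subset\{1,\dots,s\}$,
let $\1_I$ be the characteristic vector of $I$.

\begin{definition}
The {\em equivariant Poincar\'e series} of the collection $\{v_i\}$ is
\begin{equation}\label{def}
P^G(\tt)=\sum_{\vv\in\Z^s}\ \sum_{I}(-1)^{|I|+1}\,
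[\OO_{V,0}/J(\vv+\1_I)]\ \tt^{\vv}\ \in\ R(G)[[t_1,\dots,t_s]].
\end{equation}
\end{definition}

This is the usual definition with dimensions replaced by classes in $R(G)$, as
proposed for invariant filtrations in the introduction of \cite{CDG3}. Write
$P^G=\sum_\rho\rho\cdot P^\rho$, where $\rho$ runs over the irreducible
representations. If $\dim\rho=1$, then $v_i(g^*f)=v_i(f)$ on the $\rho$-isotypic
component, and for the plane $P^\rho$ is the series computed in
\cite[Theorems 1 and 2]{CDG3}. If $\dim\rho>1$, the zero curves of the functions
in this component are not invariant. The method of \cite{CDG3}, integration over
the space of invariant divisors, then does not apply.

We show that $P^G$ is nevertheless given by a product. One factor is the
generating series of the symmetric powers of a 2-dimensional representation, and
the others are binomials with 1-dimensional coefficients. Theorem~\ref{theo1} gives
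this formula for divisorial valuations, together with a necessary and sufficient
condition for its validity. The condition always holds for the plane and for
rational singularities. Theorem~\ref{theo2} treats the filtration with one index
for each exceptional component, where $G$ permutes the indices. It determines the
series on every resolution satisfying the classical end curve condition.
Theorem~\ref{theo3} adds curve valuations. Throughout, the link of $(V,0)$ is
assumed to be a rational homology sphere.

\section{Invariant divisorial filtrations}\label{sec1}

Let $\pi:(X,D)\to(V,0)$ be an equivariant good resolution with $D\ne\emptyset$. We
regard $X$ as a germ along $D=\bigcup_{\sigma\in\Gamma}E_\sigma$. The components
$E_\sigma$ are projective lines, and the dual graph $\Gamma$ is a tree. The group
fixes a vertex or an edge of $\Gamma$. After at most one blow-up we may therefore
choose a fixed vertex $0$, the {\em root}.

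A vertex $\sigma\ne0$ has a {\em parent} $\sigma'$, its neighbour on the way to
the root, and is called a {\em child} of $\sigma'$. Let $G_\sigma$ be the
stabilizer of $\sigma$, and put
$$
p_\sigma=E_\sigma\cap E_{\sigma'},\qquad d_\sigma=[G_{\sigma'}:G_\sigma].
$$
Let $\Gamma_\sigma$ be the subtree formed by $\sigma$ and its descendants, and let
$\Ch(\sigma)$ be a set of representatives of the $G_\sigma$-orbits of children of
$\sigma$. The quotient $\bG=\Gamma/G$ is a tree, whose vertices we denote by their
representatives. The image of $\Gamma_\sigma$ in it is $\bG_\sigma$. For
$I\subset\bG$, let $E_I$ be the sum of all the components whose orbits belong
to $I$.

Let $L=\bigoplus\Z E_\sigma$ and $L'=\bigoplus\Z E_\sigma^*\subset L\otimes\Q$,
where $E^*_\sigma\cdot E_\tau=-\delta_{\sigma\tau}$. All the coefficients of
$E_\sigma^*$ are positive. The lattice $L'_G$ of invariant elements of $L'$ has
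the basis
$$
\ell_\sigma=\sum_{\tau\in G\sigma}E_\tau^*,\qquad\sigma\in\bG .
$$

We use the following standard facts; see \cite[Section 2]{N}, \cite{O}. For
$k\in L'$ there is a unique line bundle $\LL_k$ on $X$ such that
$\LL_k^{\otimes n}\cong\OO_X(-nk)$ for some $n>0$ with $nk\in L$. Its degree on
$E_\sigma$ is $-k\cdot E_\sigma$. These bundles are called {\em natural}. The
strict transform of a curve $C\subset V$ defines a natural bundle if and only if
$C$ is $\Q$-Cartier. Let $V^{\rm ab}\to V$ be the universal abelian cover and $H$
its deck group. The characters of $H$ form the group $L'/L$. The bundle $\LL_k$ is
realized by the meromorphic functions on the normalized pull-back of $X$ to
$V^{\rm ab}$ which transform by the character $[k]$ and whose divisors are at least
the pull-back of $k$. Multiplication of functions identifies $\LL_k\otimes\LL_{k'}$
with $\LL_{k+k'}$.

Let $\hG$ be the group of pairs consisting of an element of $G$ and a lifting of it
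to $V^{\rm ab}$. It is an extension of $G$ by $H$, and a lifting $\hg$ of $g$ maps
$\LL_k$ to $\LL_{gk}$. A hat will also denote the preimage in $\hG$ of a subgroup
of $G$. Taking $H$-invariants is an additive map $(\,\cdot\,)^H:R(\hG)\to R(G)$.
For the plane one has $L'=L$, $\LL_k=\OO_X(-k)$ and $\hG=G$.

If a non-zero section of $\LL_k$ has order $z_\sigma$ along $E_\sigma$, then
$z_\tau\le|E_\sigma^2|\,z_\sigma-k\cdot E_\sigma$ for adjacent $\sigma$ and $\tau$.
Hence the following holds, on $X$ and also near any connected union of components.
\begin{itemize}
\item[$(*)$] For fixed $k$ and $N$, a section of $\LL_k$ which vanishes to a
sufficiently high order along one component vanishes to order at least $N$ along
all of them.
\end{itemize}

Put $F(k)=H^0(X,\LL_k)$. For $k\in L'_G$ define
$$
p^G(k)=\sum_{I\subset\bG}(-1)^{|I|+1}[F(k)/F(k+E_I)]\in R(\hG),\qquad
\PP^G(T)=\sum_{k\in L'_G}p^G(k)\,T^k .
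$$
Suppose that $v_1,\dots,v_s$ are the orders along components
$E_{\sigma_1},\dots,E_{\sigma_s}$. Let $\mm(k)\in\Q^s$ be the vector of the
coefficients of $k$ at these components, and put $\mm_\sigma=\mm(\ell_\sigma)$. The
next lemma is the equivariant form of an inversion formula from
\cite[Section 3]{N}.

\begin{lemma}\label{lem1}
{\rm(a)} $p^G(\sum n_\sigma\ell_\sigma)=0$ unless all $n_\sigma\ge0$.

\noindent{\rm(b)} For $k\in L'_G$ and an effective invariant $Z\in L$ one has
$[F(k)/F(k+Z)]=\sum_a p^G(k+a)$, the sum being over the invariant $a\in L$ with
$a\ge0$, $a\not\ge Z$.

\noindent{\rm(c)} $P^G(\tt)=\big(\sum_k p^G(k)\,\tt^{\mm(k)}\big)^H$.
\end{lemma}

\begin{proof}
If $n_\sigma<0$, then $F(k+E_I)=F(k+E_{I\cup\{\sigma\}})$ for all $I\not\ni\sigma$.
This gives (a), and shows that the sum in (b) is finite. Put $h(a)=[F(k)/F(k+a)]$.
The sum of $p^G(k+a)$ over the box $Z_\sigma\le a_\sigma<N$ telescopes to
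$\sum_I(-1)^{|I|+1}h(a_I)$, where $a_I$ equals $N$ on $I$ and $Z$ outside $I$.
Subtract this from the same sum for $Z=0$. For large $N$ the terms with
$I\ne\emptyset$ cancel by $(*)$, and (b) follows. For $k=0$ we obtain that
$[\OO_{V,0}/J(\vv)]$ is the sum of $p^G(a)$ over the invariant $a\in L$ with
$\mm(a)\not\ge\vv$. So the coefficient of $\tt^\vv$ in (\ref{def}) is the sum over
those with $\mm(a)=\vv$. Since $H$ acts on $F(k)$ by the character $[k]$, this
is (c).
\end{proof}

\section{The product formula for divisorial filtrations}\label{sec2}

The bundle $\LL_{\ell_0}$ has degree $1$ on $E_0$, and the bundles
$\LL_{\ell_\sigma}$, $\sigma\ne0$, have degree $0$ there. Thus
$$
U=H^0(E_0,\LL_{\ell_0}),\qquad \alpha_\sigma=H^0(E_0,\LL_{\ell_\sigma})
$$
are representations of $\hG$ of dimensions $2$ and $1$. Put
$\Sym(U,x)=\sum_{n\ge0}[S^nU]\,x^n$. For a child $\tau$ of the root, let
$\Phi_\tau\in S^{d_\tau}U$ be a non-zero binary form vanishing on the orbit of
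$p_\tau$, and let $\beta_\tau$ be the representation $\C\Phi_\tau$. For any other
$\tau\ne0$ put $\beta_\tau=\alpha_{\tau'}^{d_\tau}$.

A {\em cut} of the orbit $G\sigma$ is a union of smooth curve germs, one
transversal to each $E_\tau$, $\tau\in G\sigma$, at a smooth point of $D$, whose
image in $V$ is $\Q$-Cartier. Let $\nu_\sigma$ be the number of neighbours of
$\sigma$ fixed by $G_\sigma$. For $\sigma\ne0$ one has $\nu_\sigma\ge1$.

\begin{definition}
The resolution satisfies the {\em equivariant end curve condition} $({\rm E}_G)$ if
every orbit $G\sigma$ has at least $2-\nu_\sigma$ disjoint cuts.
\end{definition}

For the trivial group this is the end curve condition $({\rm E}_1)$ of Neumann and
Wahl. The singularities having a resolution which satisfies it are exactly the
splice quotients \cite{NW1}, \cite{NW2}.

\begin{theorem}\label{theo1}
The equation
\begin{equation}\label{main}
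\PP^G(T)\ =\ \Sym(U,T^{\ell_0})\prod_{\sigma\in\bG\setminus\{0\}}
\frac{1-\beta_\sigma T^{d_\sigma\ell_{\sigma'}}}{1-\alpha_\sigma T^{\ell_\sigma}}
\end{equation}
holds if and only if the resolution satisfies $({\rm E}_G)$.
\end{theorem}

On a rational singularity every curve is $\Q$-Cartier \cite{Li}, so $({\rm E}_G)$
holds. For the plane with a linear action, take as $E_0$ the component created by
the first blow-up. Restriction to $E_0$ then amounts to taking the initial form of
a function. In particular $U$ is the space of linear functions. Let
$\sigma\in\Gamma_\tau$, where $\tau$ is a child of the root, and let $e_\sigma$ be
the coefficient of $E_0$ in $\ell_\sigma$. The equation of a cut of $G\sigma$ has
order $e_\sigma$, and its tangent lines are those of the orbit of $p_\tau$, with
equal multiplicities. So its initial form is proportional to
$\Phi_\tau^{e_\sigma/d_\tau}$. Together with Lemma~\ref{lem1}(c) this gives the
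following.

\begin{corollary}\label{cor1}
For any finite group acting on a rational surface singularity, and any collection
of divisorial valuations, $P^G(\tt)=\Pi(\tt)^H$, where
\begin{equation}\label{Pi}
\Pi(\tt)=\Sym(U,\tt^{\mm_0})\prod_{\sigma\in\bG\setminus\{0\}}
\frac{1-\beta_\sigma\,\tt^{d_\sigma\mm_{\sigma'}}}{1-\alpha_\sigma\,\tt^{\mm_\sigma}}\,.
\end{equation}
For the plane, $P^G(\tt)=\Pi(\tt)$ with $U=(\C^2)^*$ and
$\alpha_\sigma=\beta_\tau^{e_\sigma/d_\tau}$.
\end{corollary}

\begin{remarks}
{\bf 1.} Theorem 1 of \cite{CDG3} is obtained from (\ref{Pi}) by discarding the
irreducible representations of dimension greater than one. This operation commutes
with multiplication by the binomials. It turns $\Sym(U,x)$ into the generating
series of semi-invariant binary forms, which is a product over the strata of
$E_0/G$. For the trivial group, (\ref{main}) is N\'emethi's formula
\cite[Theorem 4.1.1]{N}.

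\noindent{\bf 2.} Lemmas \ref{lem3}, \ref{lem4} and \ref{lem5} below are
equivariant versions of results of Braun \cite{B} on monomial sections, and follow
his idea of restricting to subtrees. We prove them in full, because under
$({\rm E}_G)$ the individual end curves need not exist.
\end{remarks}

We turn to the proof of Theorem~\ref{theo1}. Fix
$k=\sum_{\sigma\in\bG}n_\sigma\ell_\sigma$, and write $[x^n]$ for the coefficient
of $x^n$. Put
$$
\alpha(k)=\prod_{\sigma\ne0}\alpha_\sigma^{n_\sigma},\qquad
c_\sigma=[x^{n_\sigma}]\ \frac1{1-x}\prod_{\tau\in\Ch(\sigma)}(1-x^{d_\tau}).
$$
Equation (\ref{main}) says that, for every $k$,
\begin{equation}\label{coef}
p^G(k)=\alpha(k)\prod_{\sigma\in\bG\setminus\{0\}}c_\sigma\cdot
[x^{n_0}]\ \Sym(U,x)\prod_{\tau\in\Ch(0)}(1-\beta_\tau x^{d_\tau}).
\end{equation}
For $I\not\ni0$, let $Q(I)$ be the image of $F(k+E_I)\subset F(k)$ in
$H^0(E_0,\LL_k)=\alpha(k)\otimes S^{n_0}U$. Pairing $I$ with $I\cup\{0\}$ gives
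\begin{equation}\label{pQ}
p^G(k)=\sum_{I\subset\bG\setminus\{0\}}(-1)^{|I|}\,[Q(I)].
\end{equation}

\begin{lemma}\label{lem2}
Let $\nu_\sigma=1$. If $\LL_{\ell_\sigma}$ has a section which does not vanish at
the point $q$ where $E_\sigma$ meets its fixed neighbour, then $G\sigma$ has a
$G$-invariant cut. In particular, this is so if $G\sigma$ has a cut.
\end{lemma}

\begin{proof}
For $\sigma\ne0$, let $D'$ be the union of the components outside $G\Gamma_\sigma$.
It is connected, and the bundle has degree $0$ on each of its components. For
$\sigma=0$ put $D'=\{q\}$. In both cases $F(\ell_\sigma)$ maps onto the
1-dimensional representation $H^0(D',\LL_{\ell_\sigma})$. Hence there is a
semi-invariant section without zeros on $D'$. It has exactly one zero on
$E_\sigma$. This zero is fixed by $G_\sigma$ and differs from $q$, so it is a
smooth point of $D$. Therefore the section has no zeros on the components outside
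$G\sigma$, and its divisor is an invariant cut.
\end{proof}

\noindent{\bf Necessity of $({\rm E}_G)$.}
Assume (\ref{main}). If $\sigma\ne0$ and $\nu_\sigma=1$, then $d_\tau>1$ for all
the children of $\sigma$, so $p^G(\ell_\sigma)=\alpha_\sigma\ne0$. By (\ref{pQ}),
some section of $\LL_{\ell_\sigma}$ is non-zero on $E_0$, and hence at $p_\sigma$.
Lemma~\ref{lem2} gives a cut.

Now take $k=\ell_0$ and put $Q=Q(\emptyset)\subset U$. For a child $\tau$ of the
root, a section of $\LL_{\ell_0}$ vanishes on a component from $\Gamma_\tau$ if and
only if it vanishes at $p_\tau$. A non-zero linear form has only one zero, so
(\ref{pQ}) gives
$$
p^G(\ell_0)=[Q]-\sum_{\tau\in\Ch(0),\ d_\tau=1}[Q\cap\C\Phi_\tau].
$$
By (\ref{coef}) this class has dimension $2-\nu_0$. If $\nu_0=1$, then
$Q\not\subset\C\Phi_\tau$ for the fixed child $\tau$, and Lemma~\ref{lem2} applies.
If $\nu_0=0$, then $Q=U$, and a cut passes through each smooth point of $D$ on
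$E_0$. $\Box$

\medskip
From here to the end of the section we assume $({\rm E}_G)$. If $\nu_0=0$, the two
cuts show that $F(\ell_0)\to U$ is onto. For each orbit with $\nu_\sigma=1$ choose
an invariant cut. Let $B$ be the union of these cuts, and call its components
{\em arrows}. Every $G$-invariant divisor supported on $D\cup B$ defines a natural
bundle.

If $\nu_\sigma\ge1$, then $E_\sigma$ meets at least two other
$G_\sigma$-invariant components of $D\cup B$. We choose two of them, compatibly
with the $G$-action, and call them the {\em marked neighbours} of $\sigma$. For
$\sigma\ne0$ we require that $E_{\sigma'}$ be one of them. Every arrow is marked.
The group $G_\sigma$ acts on $E_\sigma$ by rotations about the two marked points,
so for every unmarked child $\tau$ the number $d_\tau$ is the order of this group
of rotations. If $\nu_0=0$, all the children of the root are unmarked.

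Let $\Theta$ be a connected subtree and $\sigma$ its vertex nearest to the root.
Call $\Theta$ {\em admissible} if $\nu_\sigma\ge1$ and $G_\sigma\Theta=\Theta$.
Let $X_\Theta$ be the germ of $X$ along $D_\Theta=\bigcup_{\tau\in\Theta}E_\tau$.
On $X_\Theta$, the word ``semi-invariant'' refers to the group $\hG_\sigma$. A
{\em $k$-monomial divisor} on $\Theta$ is an effective $G_\sigma$-invariant divisor
$Z$ on $X_\Theta$, supported on $D\cup B$, such that
$Z\cdot E_\tau=-k\cdot E_\tau$ for all $\tau\in\Theta$.

\begin{lemma}\label{lem3}
Every $k$-monomial divisor $Z$ on an admissible $\Theta$ is the divisor of a
semi-invariant section $s_Z$ of $\LL_k$ over $X_\Theta$.
\end{lemma}

\begin{proof}
If two components of $D\cup B$ which meet $D_\Theta$ lie in one $G$-orbit, they lie
in one $G_\sigma$-orbit. So $Z$ extends to a $G$-invariant divisor $Z'$ on $X$
supported on $D\cup B$. Go through the vertices $\tau$ of $\bG$ outside the image of
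$\Theta$, in the order of increasing distance from this image. If $\nu_\tau\ge1$,
the marked neighbours of $\tau$ lie in different orbits. Hence one of them, $K$, is
an arrow or is farther from the image of $\Theta$ than $\tau$ is. Its orbit $GK$
satisfies $GK\cdot E_\tau=1$. Adding an integer multiple of $GK$ to $Z'$, we achieve
$Z'\cdot E_\tau=-k\cdot E_\tau$. This changes neither $Z'|_{X_\Theta}$ nor the
intersection numbers already adjusted.

In the end $\OO_X(Z')\cong\LL_{k+j\ell_0}$, where $j=0$ unless $\nu_0=0$. In the
latter case $\Theta\subset\Gamma_\tau$ for a child $\tau$ of the root, and a
section of $\LL_{\ell_0}$ not vanishing at $p_\tau$ trivializes this bundle on
$X_\Theta$. Thus $Z$ is the divisor of a section $s$ of $\LL_k$ over $X_\Theta$.
For $\hg\in\hG_\sigma$ the unit $\hg s/s$ has a constant value $\chi(\hg)$ on
$D_\Theta$, and $\chi$ is a character. Take $s_Z=\sum\chi(\hg)^{-1}\hg s$.
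\end{proof}

Two choices of $s_Z$ differ by a unit, which is constant on $D_\Theta$. So they
have the same character and are proportional on $D_\Theta$. We fix one choice for
each $Z$.

\begin{lemma}\label{lem4}
Let $\Theta$ be admissible, let $f$ be a semi-invariant section of $\LL_k$ over
$X_\Theta$, and let $N\ge1$. Modulo sections vanishing to order $N$ along
$D_\Theta$, the section $f$ is a linear combination of sections $s_Z$ with the same
character as $f$.
\end{lemma}

\begin{proof}
We use induction on $|\Theta|$, for all $k$ at once. It suffices to show that $f$
agrees with such a combination on some component $E_\tau$, $\tau\in\Theta$. Indeed,
the difference is then a semi-invariant section of $\LL_{k+E_{\{\tau\}}}$. A
monomial divisor for this bundle becomes $k$-monomial after adding $E_{\{\tau\}}$.
So the step can be repeated, and $(*)$ finishes the argument.

If $\Theta=\{\sigma\}$, let $K$ and $K'$ be the marked neighbours. The sections
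with the divisors $jK+(n_\sigma-j)K'$, $0\le j\le n_\sigma$, restrict to a basis of
eigenvectors of $H^0(E_\sigma,\LL_k)$, and the claim follows.

Otherwise let $\omega\ne\sigma$ be a vertex of $\Theta$ without children in
$\Theta$. If $n_\omega<0$, then $f$ vanishes on $E_\omega$. Let $n_\omega\ge0$, and
apply the induction hypothesis to $\Theta'=\Theta\setminus G_\sigma\omega$. On
$E_{\omega'}$ the section $f$ is a combination of sections $s_Z$ of the same
character, where the $Z$ are $k$-monomial on $\Theta'$ and do not contain
$E_{\omega'}$. Regard such a $Z$ as a divisor on $X_\Theta$, with multiplicity zero
on the components which do not meet $D_{\Theta'}$. Then
$Z\cdot E_\omega\le0\le n_\omega$. Let $K$ be the marked neighbour of $\omega$ other
than $E_{\omega'}$. The divisor $Z+(n_\omega-Z\cdot E_\omega)\,G_\sigma K$ is
$k$-monomial on $\Theta$ and restricts to $Z$ on $X_{\Theta'}$. Its section has the
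character of $s_Z$ and is proportional to $s_Z$ on $E_{\omega'}$. This proves the
claim with $\tau=\omega'$.
\end{proof}

For $\tau\ne0$ and $I\subset\bG$, consider the $k$-monomial divisors on
$\Gamma_\tau$ which do not contain $E_{\tau'}$ and which contain all the components
of $E_I$ belonging to $\Gamma_\tau$. Let $M_\tau(I)\subset\Z_{\ge0}$ be the set of
the multiplicities of $E_\tau$ in these divisors. It depends only on
$I\cap\bG_\tau$. Put
$$
A_\tau(I,x)=\sum_{j\in M_\tau(I)}x^j,\qquad b_\tau=b_\tau(I)=\min M_\tau(I).
$$
If $M_\tau(I)$ is empty, we set $b_\tau=\infty$ and $x^\infty=0$. For an arrow $\mu$
put $M_\mu(I)=\Z_{\ge0}$.

\begin{lemma}\label{lem5}
Let $\tau$ be an unmarked child of $\sigma$. Then $M_\tau(I)+1\subset M_\tau(I)$, so
that $(1-x)A_\tau(I,x)=x^{b_\tau}$. Moreover, $M_\mu(I)+d_\tau\subset M_\mu(I)$ for
each marked child $\mu$ of $\sigma$.
\end{lemma}

\begin{proof}
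Divisors can be added. So it suffices to find $0$-monomial divisors on $\Gamma_\tau$
and on $\Gamma_\mu$, not containing $E_\sigma$, in which $E_\tau$ and $E_\mu$ have
the multiplicities $1$ and $d=d_\tau$ respectively.

Let $\omega$ be any child of $\sigma$. Suppose that $f$ is a semi-invariant
function on $X_{\Gamma_\omega}$ whose restriction to $E_\sigma$ has order $j\ge1$ at
$p_\omega$. Apply Lemma~\ref{lem4} with $k=0$ and $N=j+1$. If $Z$ does not contain
$E_\sigma$, the order of $s_Z|_{E_\sigma}$ at $p_\omega$ is the multiplicity of
$E_\omega$ in $Z$. Since $\Gamma_\omega$ is connected, this multiplicity vanishes
only for $Z=0$. As $f(p_\omega)=0$, the section $s_0$ does not occur in the
combination. Hence some $s_Z$ with the character of $f$ has an order $j'$ on
$E_\sigma$ with $1\le j'\le j$.

We construct such an $f$ for $\omega=\tau$ and $j=1$. If $\sigma=0$ and $\nu_0=0$,
choose a basis $u,u'$ of $U$ consisting of eigenvectors of $\hG_\tau$, with
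$u(p_\tau)=0$. Lift it to semi-invariant sections and take their ratio. Otherwise
the marked neighbours $K$, $K'$ of $\sigma$ are $\ell_\sigma$-monomial divisors on
$\{\sigma\}\cup G_\sigma\Gamma_\tau$. The function $\varphi=s_K/s_{K'}$ restricts to
a coordinate on $E_\sigma$. On $X_{\Gamma_\tau}$ it is a semi-invariant unit, and
hence invariant. Take $f=\varphi-\varphi(p_\tau)$.

For $\omega=\mu$, let $K'$ be the other marked neighbour of $\sigma$. The divisors
$G_\sigma E_\tau$ and $dK'$ are $d\ell_\sigma$-monomial on
$\{\sigma\}\cup\Gamma_\mu$. The ratio $\psi$ of their sections is an invariant unit
on $X_{\Gamma_\mu}$. On $E_\sigma$ it is proportional to $z^d-1$, for a coordinate
$z$ with $z(p_\mu)=0$. For $f=\psi-\psi(p_\mu)$ we get an invariant $s_Z$ with
$1\le j'\le d$. Since $G_\mu=G_\sigma$ acts on $E_\sigma$ through the group of
rotations of order $d$, invariance forces $j'=d$.
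\end{proof}

The sets $M_\tau(I)$ depend on the self-intersection numbers. Their alternating sum
does not, and this is the reason why the Poincar\'e series is a product.

\begin{lemma}\label{lem6}
For $\sigma\ne0$ one has
$\displaystyle\sum_{I\subset\bG_\sigma}(-1)^{|I|}A_\sigma(I,x)=
\prod_{\omega\in\bG_\sigma}c_\omega$.
In particular, the sum does not depend on $x$.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma_\sigma|$. For $I\not\ni\sigma$ one has
$M_\sigma(I\cup\{\sigma\})=M_\sigma(I)\setminus\{0\}$. So the left hand side is the
sum of $(-1)^{|I|}$ over those $I\subset\bG_\sigma\setminus\{\sigma\}$ for which
$0\in M_\sigma(I)$.

Let $\mu$ be the marked neighbour of $\sigma$ other than its parent; it is a child
or an arrow. A divisor which contains neither $E_\sigma$ nor $E_{\sigma'}$ is a sum
of independent parts, one for each orbit of children and one for the arrow, if there
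is one. The only condition linking them is $Z\cdot E_\sigma=n_\sigma$. Thus
$0\in M_\sigma(I)$ if and only if $n_\sigma$ belongs to the set
$M_\mu(I)+\sum d_\tau M_\tau(I)$, where $\tau$ runs over the unmarked elements of
$\Ch(\sigma)$. By Lemma~\ref{lem5} this set equals $M_\mu(I)+\sum d_\tau b_\tau$ (it
is empty if some $b_\tau=\infty$). Its generating series is
$$
A_\mu(I,x)\prod_{\tau\ \rm unmarked}x^{d_\tau b_\tau}
=\frac1{1-x}\prod_{\tau\in\Ch(\sigma)}(1-x^{d_\tau})\,A_\tau(I,x^{d_\tau}).
$$
The sets $\bG_\tau$, $\tau\in\Ch(\sigma)$, form a partition of
$\bG_\sigma\setminus\{\sigma\}$. Hence the alternating sum over $I$ can be taken in
each factor separately. By induction it replaces $A_\tau$ by
$\prod_{\omega\in\bG_\tau}c_\omega$. Taking the coefficient of $x^{n_\sigma}$ gives
the remaining factor $c_\sigma$.
\end{proof}

\noindent{\bf Sufficiency of $({\rm E}_G)$.}
We claim that, for $I\not\ni0$,
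\begin{equation}\label{root}
[Q(I)]=\alpha(k)\cdot[x^{n_0}]\ \Sym(U,x)\prod_{\tau\in\Ch(0)}
(1-\beta_\tau x^{d_\tau})\,A_\tau(I,\beta_\tau x^{d_\tau}).
\end{equation}
Together with (\ref{pQ}) and Lemma~\ref{lem6}, this gives (\ref{coef}). Below,
Lemma~\ref{lem4} is applied to $k+E_I$. Adding $E_I$ identifies the
$(k+E_I)$-monomial divisors with the $k$-monomial ones which contain $E_I$.

Suppose that $\nu_0=0$, and let $\tau$ be a child of the root. The group $\hG_\tau$
fixes $p_\tau$, so it acts on $U$ diagonally. Therefore $Q(I)$ is spanned by
restrictions of $\hG_\tau$-semi-invariant sections. By Lemma~\ref{lem4} for
$\Theta=\Gamma_\tau$, all the forms in $Q(I)$ vanish at $p_\tau$ to order at least
$b_\tau$. In particular $Q(I)=0$ if some $b_\tau=\infty$. Otherwise choose, for each
$\tau\in\Ch(0)$, a divisor realizing $b_\tau$, and let $Z$ be the sum of all their
distinct translates. Then $Z\ge E_I$, and $Z$ is the divisor of a section of
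$\LL_{k-j\ell_0}$, where $j=n_0-\sum d_\tau b_\tau$. If $j\ge0$, multiply this
section by the forms of degree $j$ in liftings of a basis of $U$. We conclude that
$Q(I)$ consists exactly of the forms of degree $n_0$ divisible by
$\prod\Phi_\tau^{b_\tau}$. By Lemma~\ref{lem5} this is (\ref{root}).

Suppose that $\nu_0\ge1$. Let $u,u'\in U$ be linear forms vanishing at the marked
neighbours $\mu_1,\mu_2$ of the root. They are eigenvectors of $\hG$, with
characters $\chi_1,\chi_2$. So $Q(I)$ is spanned by restrictions of semi-invariant
sections. By Lemmas~\ref{lem3} and~\ref{lem4} for $\Theta=\Gamma$, it is spanned by
the forms of degree $n_0$ of the shape
\begin{equation}\label{basis}
u^i\,u'^{\,j}\prod_{\tau\ \rm unmarked}\Phi_\tau^{j_\tau},\qquad
i\in M_{\mu_1}(I),\quad j\in M_{\mu_2}(I),\quad j_\tau\in M_\tau(I).
\end{equation}
Each $\Phi_\tau$ here is a linear combination of $u^{d_\tau}$ and $u'^{\,d_\tau}$.
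By Lemma~\ref{lem5}, the forms with all $j_\tau=b_\tau$ already span $Q(I)$, and
they are linearly independent. Hence
$$
[Q(I)]=\alpha(k)\cdot[x^{n_0}]\ A_{\mu_1}(I,\chi_1x)\,A_{\mu_2}(I,\chi_2x)
\prod_{\tau\ \rm unmarked}(\beta_\tau x^{d_\tau})^{b_\tau}.
$$
This is (\ref{root}), because $\Sym(U,x)=(1-\chi_1x)^{-1}(1-\chi_2x)^{-1}$ and
$\chi_i=\beta_{\mu_i}$ when $\mu_i$ is a child. Theorem~\ref{theo1} is proved.
$\Box$

\section{Filtrations whose indices are permuted by the group}\label{sec3}

The filtration with a separate index for each component of $D$ is not invariant, a
difficulty pointed out in \cite{CDG3}. However, each coefficient of its Poincar\'e
series is a virtual representation of the stabilizer of the exponent. For $k\in L'$,
let $G_k$ be this stabilizer and put
$$
q(k)=\sum_{j\ge1}(-1)^{j+1}\Big[\bigoplus_{I\subset\Gamma,\ |I|=j}
\big(F(k)/F(k+E_I)\big)\otimes\Lambda^j\C^I\Big]\in R(\hG_k).
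$$
Here $E_I=\sum_{\sigma\in I}E_\sigma$, and the group permutes the summands.

Let $U_\sigma=H^0(E_\sigma,\LL_{E_\sigma^*})$. For a neighbour $\tau$ of $\sigma$,
let $U_{\sigma\tau}\subset U_\sigma$ be the line of sections vanishing at
$E_\sigma\cap E_\tau$, and put $W_\sigma=\bigoplus_\tau U_{\sigma\tau}$. The group
$\hG$ acts on ${\bf U}=\bigoplus_{\sigma\in\Gamma}U_\sigma$ and on
${\bf W}=\bigoplus_{\sigma\in\Gamma}W_\sigma$. We grade these spaces by $L'$,
placing $U_\sigma$ and $W_\sigma$ in degree $E_\sigma^*$.

\begin{theorem}\label{theo2}
The equations
\begin{equation}\label{fine}
q(k)=\sum_{j\ge0}(-1)^j\,\big[(S^\bullet{\bf U}\otimes\Lambda^j{\bf W})_k\big],
\qquad k\in L',
\end{equation}
hold if and only if the resolution satisfies $({\rm E}_1)$. For any resolution and
$k\in L'_G$,
\begin{equation}\label{push}
p^G(k)=\sum_a\operatorname{Ind}_{\hG_a}^{\hG}\,q(k+a),
\end{equation}
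where $a$ runs over representatives of the $G$-orbits of those effective cycles in
$L$ whose support contains no whole orbit of components.
\end{theorem}

\begin{proof}
We compare the traces of a lifting $\hg$ of an element $g\in G_k$. Only the
$g$-stable sets $I$ contribute to the trace on $q(k)$. For these, $g$ acts on
$\Lambda^{|I|}\C^I$ by $(-1)^{|I|-|I/\langle g\rangle|}$. Therefore
\begin{equation}\label{trace}
\operatorname{tr}(\hg,q(k))=\operatorname{tr}(\hg,p^{\langle g\rangle}(k)).
\end{equation}
Apply Lemma~\ref{lem1}(b) for the group $\langle g\rangle$ to each term of $p^G(k)$.
The trace of $\hg$ on $p^G(k)$ becomes the sum of its traces on
$p^{\langle g\rangle}(k+a)$, over the $g$-invariant $a\ge0$ whose support contains
no $G$-orbit. This proves (\ref{push}).

Taking dimensions in (\ref{fine}) gives (\ref{main}) for the trivial group, and
hence $({\rm E}_1)$. Conversely, assume $({\rm E}_1)$.

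We first show that a subgroup $G'\subset G$ satisfies $({\rm E}_{G'})$, unless the
root has exactly two neighbours and $G'$ interchanges them. Outside this case, a
vertex $\sigma$ with $\nu_\sigma\le1$ has at most one or at least three neighbours.
In the first case, translates of the cuts given by $({\rm E}_1)$ form the required
cuts. In the second, apply the proof of Lemma~\ref{lem5} to the trivial group, with
$\sigma$ as the root. For each neighbour $\tau$ it gives the divisor of a section of
$\LL_{E_\sigma^*}$ over $X$ whose restriction spans $U_{\sigma\tau}$. So
$F(E_\sigma^*)\to U_\sigma$ is onto, and a $\Q$-Cartier transversal germ passes
through each smooth point of $D$ on $E_\sigma$. Again we take translates.

Next we show that the two sides of (\ref{main}) for the group $\langle g\rangle$
have the same trace at $\hg$. By Theorem~\ref{theo1}, we need only consider the case
where $g$ interchanges the two neighbours $\mu_1,\mu_2$ of the root. The results of
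Section~\ref{sec2} then apply to $\langle g^2\rangle$, the stabilizer of $\mu_1$. If
$k$ and $I$ are $g$-invariant, then $M_{\mu_1}(I)=M_{\mu_2}(I)$, since these sets
are determined by the weighted graph with the group action. The element $\hg$
interchanges the lines $\C u$ and $\C u'$. Let $\beta$ be its eigenvalue on $uu'$.
In the basis (\ref{basis}) only the forms with $i=j$ contribute to the trace. So the
trace on $Q(I)$ is $\alpha(k)(\hg)\cdot[x^{n_0}]A_{\mu_1}(I,\beta x^2)$. The trace on
$\Sym(U,x)$ is $(1-\beta x^2)^{-1}$, so (\ref{root}) for $\langle g\rangle$ holds at
$\hg$. The $g$-invariant sets $I\not\ni0$ correspond to the subsets of
$\Gamma_{\mu_1}/\langle g^2\rangle$, and Lemma~\ref{lem6} gives (\ref{coef})
at $\hg$.

Finally, consider the generating series, over the $g$-invariant $k$, of the traces
of $\hg$ on the right hand side of (\ref{fine}). It is the product, over the orbits
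of $\langle g\rangle$ in $\Gamma$, of the factors
$$
\det(1-T^{\ell_\sigma}\hg^{\,r}\,|\,W_\sigma)\,\big/\,
\det(1-T^{\ell_\sigma}\hg^{\,r}\,|\,U_\sigma).
$$
Here $r$ is the length of the orbit of $\sigma$, and the notation refers to the
group $\langle g\rangle$. For $\sigma=0$ the factor is the trace on
$\Sym(U,T^{\ell_0})\prod_{\tau\in\Ch(0)}(1-\beta_\tau T^{d_\tau\ell_0})$. For
$\sigma\ne0$, the line $U_\sigma/U_{\sigma\sigma'}$ is the fibre of
$\LL_{E_\sigma^*}$ at $p_\sigma$. The bundle is trivial on the chain from
$E_{\sigma'}$ to $E_0$, so $\hg^{\,r}$ acts on this line by $\alpha_\sigma(\hg)$. For
each child $\tau$, the line $U_{\sigma\tau}$ maps isomorphically onto it. The factor
is therefore $(1-y)^{-1}\prod_{\tau\in\Ch(\sigma)}(1-y^{d_\tau})$, where
$y=\alpha_\sigma(\hg)T^{\ell_\sigma}$. The whole product is the trace on the right
hand side of (\ref{main}), and (\ref{trace}) gives (\ref{fine}).
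\end{proof}

\begin{remark}
The minimal good resolution of a splice quotient satisfies $({\rm E}_1)$, and so do
its blow-ups at singular points of $D$ \cite{O}. On these resolutions
Theorem~\ref{theo2} computes $\PP^G$ for every finite group. For the plane,
(\ref{fine}) is a linear counterpart of the A'Campo type formulae of \cite{CDG5}
and \cite{CDG6}.
\end{remark}

\section{Examples}

{\bf 1.} Let $G\subset{\rm SL}(2,\C)$ be the quaternion group, with the
modification and the seven valuations of \cite[Section 3, Example 3]{CDG3}. The root
carries three orbits of chains, each with $d_\tau=2$. The corresponding $\beta_\tau$
are the three non-trivial characters $\chi_1,\chi_2,\chi_3$. Put $x=t_1\cdots t_7$
and
$$
y_1=\tt^{(2,3,4,2,2,2,2)},\quad y_2=\tt^{(2,2,2,3,4,2,2)},\quad
y_3=\tt^{(2,2,2,2,2,3,4)}.
$$
The product (\ref{Pi}) telescopes along the chains:
$$
P^G(\tt)=\Sym(U,x)\prod_{j=1}^3\frac{1-\chi_jx^2}{1-\chi_jy_j}\,.
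$$
The even part of $\Sym(U,x)$ is $(1-x^4)/\prod_j(1-\chi_jx^2)$. It contributes
$(1-x^4)/\prod_j(1-\chi_jy_j)$, the series found in \cite{CDG3}. Since
$[S^{2n+1}U]=(n+1)U$, the remaining part of $P^G$ is $U\cdot P^U$ with
$$
P^U(\tt)=\frac{x(1-x^2)}{(1-y_1)(1-y_2)(1-y_3)}\,.
$$

{\bf 2.} Let $G\subset{\rm SL}(2,\C)$ be the binary icosahedral group. All the
$\alpha_\sigma$ and $\beta_\sigma$ are trivial. So, for every collection of
divisorial valuations, the nine series $P^\rho$ are proportional to the Molien
series of the representations $\rho$ in the variable $x=\tt^{\mm_0}$. For example,
the known Molien series \cite{K} give
$$
P^U(\tt)=\frac{x+x^{11}+x^{19}+x^{29}}{1+x^{30}}\ P^{\rm triv}(\tt).
$$

\medskip
The next two examples show that neither of the conditions $({\rm E}_1)$ and
$({\rm E}_G)$ implies the other.

\medskip
{\bf 3.} Let $V=\{x^2+y^3+z^7=0\}$, and let $G=\Z_2$ change the sign of $x$. The
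minimal good resolution has a central $(-1)$-curve meeting curves with the
self-intersection numbers $-2$, $-3$, $-7$, and $H$ is trivial. The orders of
$x,y,z$ along the $(-7)$-curve $E$ are $3,2,1$. The group changes the sign of
$yz/x$, so it acts on $E$ non-trivially. Blow up the two points of a free orbit on
$E$. Since $V/G$ is smooth, all invariant curves are $\Q$-Cartier, and $({\rm E}_G)$
holds. A cut of a single new component would be the zero curve of a function of
order $1$ along $E$. Up to terms of higher order such a function is a multiple of
$z$, so its zero curve can meet $E$ only at fixed points. Thus $({\rm E}_1)$ fails.
Here (\ref{main}) holds for $G$, although the non-equivariant formula is false.

\medskip
{\bf 4.} Let $V=\{x^2+y^3=zw^2,\ z^2+w^3=xy^2\}\subset\C^4$, and let $G=\Z_2$
interchange $(x,y)$ with $(z,w)$. This is a singularity of splice type \cite{NW1}
with trivial $H$. Its graph has a central curve $E_0$ with $E_0^2=-13$, meeting two
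$(-1)$-curves, each of which meets a $(-2)$-curve and a $(-3)$-curve. The
coordinates are end curve functions, so $({\rm E}_1)$ holds. The group interchanges
the two halves of the graph, so $\nu_0=0$. The coefficient of $E_0$ in $E_0^*$ is
$1$, while $x,y,z,w$ have the orders $3,2,3,2$ along $E_0$. Hence $E_0$ has no cut.
For the single valuation defined by $E_0$, the product (\ref{Pi}) begins with
$1+Ut$, whereas $P^G(t)$ has no linear term. The correct series is given by
Theorem~\ref{theo2}.

\section{Filtrations defined by orbits of curves}

Now let the collection $v_1,\dots,v_s$ contain valuations of both kinds. For $i$ in
a subset ${\cal C}\subset\{1,\dots,s\}$, let $v_i$ be the order of a function on the
normalization of a branch $C_i\subset V$. Choose $\pi$ so that it is an embedded
resolution of $\bigcup GC_i$ and so that the other $v_i$ are the orders along
components $E_{\sigma_i}$. For $i\in{\cal C}$, let $E_{\sigma_i}$ be the component
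which meets the strict transform of $C_i$. Define $\mm_\sigma$ and $\Pi(\tt)$ as
before, with these $\sigma_1,\dots,\sigma_s$.

For $i\in{\cal C}$, let $r_i$ be the number of branches of $GC_i$ whose strict
transforms meet $E_{\sigma_i}$. If $\sigma_i\ne0$, put
$\gamma_i=\alpha_{\sigma_i}^{r_i}$. If $\sigma_i=0$, let $\gamma_i$ be the character
of the form in $S^{r_i}U$ which vanishes at the $r_i$ intersection points.

\begin{theorem}\label{theo3}
Suppose that $\pi$ satisfies $({\rm E}_G)$ and that the curves $GC_i$ are
$\Q$-Cartier. (Both conditions hold if $V$ is smooth or rational.) Then
$$
P^G(\tt)=\Big(\Pi(\tt)\prod_{i\in{\cal C}}
\big(1-\gamma_i\,\tt^{\,r_i\mm_{\sigma_i}}\big)\Big)^H .
$$
\end{theorem}

\begin{proof}
For each branch of $\bigcup GC_i$, blow up $N$ times in succession the point where
its strict transform meets the exceptional divisor. Let $\varepsilon_i$ be the last
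vertex of the chain created for $C_i$.

The new resolution satisfies $({\rm E}_G)$. Indeed, $GC_i$ gives a cut of
$G\varepsilon_i$, and the other new vertices have two fixed neighbours. If an old
vertex has $\nu_\sigma=1$ both before and after the blow-ups, then no
$G_\sigma$-fixed point of $E_\sigma$ was blown up, and the invariant cut from
Lemma~\ref{lem2} survives. If $\nu_0$ was zero, there were cuts through all the
smooth points of $D$ on $E_0$.

Take local coordinates on $X$ in which $E_{\sigma_i}=\{x=0\}$ and the strict
transform of $C_i$ is $\{y=0\}$. The order along $E_{\varepsilon_i}$ is the monomial
valuation with the weights $1$ and $N$. For $n\le N$, it is at least $n$ on a
function $f$ if and only if $v_i(f)\ge n$. So any given coefficient of $P^G(\tt)$ is
unchanged, for large $N$, when each $v_i$, $i\in{\cal C}$, is replaced by this
divisorial valuation.

Apply Theorem~\ref{theo1} and Lemma~\ref{lem1}(c) to the new collection. For the old
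vertices, the cycles $\ell_\sigma$ and the bundles $\LL_{\ell_\sigma}$ are
pull-backs, so these vertices contribute $\Pi(\tt)$. The factors of the $i$-th new
chain telescope to
$$
\frac{1-\gamma_i\,\tt^{\,r_i\mm_{\sigma_i}}}
{1-\alpha_{\varepsilon_i}\tt^{\,\mm_{\varepsilon_i}}}\,.
$$
The $i$-th coordinate of $\mm_{\varepsilon_i}$ is at least $N$. Letting $N$ tend to
infinity gives the statement.
\end{proof}

For the plane and a collection consisting only of curve valuations, the
1-dimensional part of this formula is Theorem 2 of \cite{CDG3}.

\end{document}
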